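\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Jet parametrization of Segre preserving maps]{A Short Proof of the Jet Parametrization of Holomorphic Segre Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angle proved that Segre submersive holomorphic Segre preserving maps, from the complexification of a generic submanifold of finite type to that of a finitely nondegenerate one, are parametrized by a finite jet, with Taylor coefficients rational in that jet. We give a short, self-contained proof. Commutators of flows produce a Segre chain whose endpoint, after a linear change of coordinates, is $(t_1^\ell,\dots,t_N^\ell)$ plus terms of higher order. Cauchy's formula then recovers a map from its values at this endpoint. The proof needs neither the minimality criterion of Baouendi, Ebenfelt, and Rothschild nor an inversion theorem for maps of generically full rank.
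\end{abstract}

\maketitle

\section{Introduction}

Let $M\subseteq\C^N$ and $M'\subseteq\C^{N'}$ be generic real analytic submanifolds through $p$ and $p'$, with defining functions $\rho(Z,\bar Z)$ and $\rho'(Z',\bar Z')$. Their \emph{complexifications} are the germs $\M=\{\rho(Z,\zeta)=0\}$ at $(p,\bar p)$ and $\M'=\{\rho'(Z',\zeta')=0\}$ at $(p',\bar p')$. A \emph{holomorphic Segre preserving map} (HSPM) is a holomorphic germ
\[
\HH(Z,\zeta)=\big(H(Z),\tH(\zeta)\big),\qquad \HH(p,\bar p)=(p',\bar p'),
\]
which takes $\M$ into $\M'$. It is \emph{Segre submersive} if, at the base points, $dH$ maps $\ker\rho_Z$ onto $\ker\rho'_{Z'}$ and $d\tH$ maps $\ker\rho_\zeta$ onto $\ker\rho'_{\zeta'}$. These kernels are the holomorphic and antiholomorphic tangent spaces of $M$ and $M'$.

For a holomorphic map $\varphi$ we put $\overline\varphi(x)=\overline{\varphi(\bar x)}$. We write $j^K_pH=(\partial^\alpha H(p))_{1\le|\alpha|\le K}$, and $J^K$ for the vector space of all such tuples, whatever the base points. Our purpose is to give a simple proof of the following theorem of Angle \cite[Theorem 1.1]{A}.

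\begin{theorem}\label{main}
Suppose that $M$ is of finite type at $p$ and that $M'$ is finitely nondegenerate at $p'$. Then there are a positive integer $K$ and finitely many series
\begin{equation}\label{form}
\Phi_l(Z,\Lambda,\Gamma)=\sum_\gamma\frac{P^l_\gamma(\Lambda,\Gamma)}{Q^l_1(\Lambda)^{s^l_\gamma}\,Q^l_2(\Gamma)^{t^l_\gamma}}\,(Z-p)^\gamma,\qquad 1\le l\le r,
\end{equation}
all depending only on $(M,p)$ and $(M',p')$, with the following properties.
\begin{enumerate}
\item The $P^l_\gamma$ are $\C^{N'}$-valued polynomials on $J^K\times J^K$, the $Q^l_i$ are polynomials on $J^K$ with real coefficients, and $s^l_\gamma,t^l_\gamma$ are nonnegative integers.
\item $\Phi_l$ is holomorphic near $(p,\Lambda_0,\Gamma_0)$ whenever $Q^l_1(\Lambda_0)Q^l_2(\Gamma_0)\ne0$.
\item For each Segre submersive HSPM $(H,\tH)$ there is an $l$ such that $Q^l_1$ and $Q^l_2$ vanish at neither $j^K_pH$ nor $j^K_{\bar p}\tH$, and, as germs,
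\begin{equation}\label{both}
H(Z)=\Phi_l\big(Z,j^K_pH,j^K_{\bar p}\tH\big),\qquad
\tH(\zeta)=\overline{\Phi_l}\big(\zeta,j^K_{\bar p}\tH,j^K_pH\big).
\end{equation}
\end{enumerate}
\end{theorem}

For maps of $M$ into $M'$, that is, when $\tH=\overline H$, parametrizations of this kind are due to Zaitsev \cite{Z}, with analytic dependence on the jet, and to Baouendi, Ebenfelt, and Rothschild \cite{BER99b}, with rational dependence. Extensions appear in \cite{BRZ,LM,JL,dSLR}. The proofs of rational dependence known to us have three steps.
\begin{enumerate}
\item[(I)] A reflection identity is iterated to compute $H\circ v$ from a jet, where $v$ is an iterated Segre mapping.
\item[(II)] The minimality criterion of \cite{BER96,BER99b} shows that $v$ has generically full rank.
\item[(III)] $H$ is recovered from $H\circ v$, although $v$ is singular at the origin.
\end{enumerate}
For (III), Angle follows \cite{BER99b,BRZ} and uses a singular implicit function theorem followed by a Laurent expansion in an auxiliary parameter. The shortest treatment we know is that of della Sala, Lamel, and Reiter \cite[Theorem 6]{dSLR}, for maps of $M$ into $M'$. It quotes (II), and for (III) it quotes a theorem of Juhlin and Lamel \cite[Theorem 5]{JL}, which gives a left inverse for composition with any map of generically full rank.

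We avoid both of these theorems by choosing a better map than $v$. Directly from the definition of finite type, we construct a Segre chain with $N$ parameters whose endpoint is, up to a linear isomorphism,
\[
F(t)=(t_1^\ell,\dots,t_N^\ell)+O(|t|^{\ell+1}).
\]
For such a map, step (III) is Cauchy's formula on a torus, and a single estimate gives both convergence and rationality. We also shorten step (I). We treat the reciprocals of two determinants as independent variables and normalize the linear part of the reflection equation to be the identity, so no new denominator arises during the iteration. Normal coordinates are not needed, and the proof quotes no theorem of CR geometry. It gives a larger $K$ than the earlier proofs do. Theorem \ref{main} asserts no bound on $K$, but see Remark \ref{order}.

The individual tools are known. Step (I) follows the scheme of \cite{Z,BER99b}, with the mapping equation differentiated as in Lamel \cite{La}. Convergent series with polynomial coefficients are used for the same purpose in \cite{BRZ}, and the involution $\HH\mapsto\HH^*$ below is taken from \cite{A}. Merker \cite{Me} described Segre chains by flows on $\M$ and used this to reprove the minimality criterion. Realizing brackets by commutators of flows is the standard device in proofs of the Chow--Rashevskii theorem; see \cite{MM,Je}. Our integral formula is a case of the classical multidimensional logarithmic residue \cite{AY}, and it takes the place of the linear left inverse of \cite{JL}. What we have not found in the literature is the use of a chain with endpoint $F$ to replace (II) and (III).

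Section \ref{background} fixes notation. In Section \ref{reform} we state and prove a version of the theorem with explicit denominators. Section \ref{proofmain} deduces Theorem \ref{main}, a step which \cite{A} leaves to the reader. Section \ref{examples} displays a suitable chain for the Lewy hypersurface.

\section{Additional Background}\label{background}

We refer to \cite{BER99a} for the standard definitions, which we now write in complexified form. Translating or renumbering coordinates does not affect Theorem \ref{main}, so we take $p=0$ and $p'=0$. Let $d,d'$ be the codimensions of $M,M'$, and put $m=N-d$ and $n=N'-d'$.

Since $M$ is generic, we can number the coordinates so that $Z=(z,w)$ and $\zeta=(\chi,\tau)$ lie in $\C^m\times\C^d$ and $\rho_\tau(0)$ is invertible. Then $\M$ is given by $\zeta=\theta(Z,\chi)$, where $\theta$ is holomorphic and its first $m$ components are $\chi$. Because $\rho$ is real, the involution $(Z,\zeta)\mapsto(\bar\zeta,\bar Z)$ preserves $\M$. Hence $\M$ is also given by $Z=\overline\theta(\zeta,z)$. We define $\theta'$ for $M'$ in the same way.

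Thus $(Z,\chi)$ and $(\zeta,z)$ are two charts on $\M$. For $1\le j\le m$, let $\tL_j=\partial/\partial\chi_j$ in the first chart and $L_j=\partial/\partial z_j$ in the second. The flow of $\tL_j$ leaves $Z$ unchanged, and the flow of $L_j$ leaves $\zeta$ unchanged. These fields are the complexifications of a basis of the CR vector fields of $M$ and of its conjugate. So $M$ is of \emph{finite type} at $0$ exactly when the $L_j$, the $\tL_j$, and their iterated brackets span $T_0\M$.

For a matrix-valued function $g$, let $D^kg$ be the matrix obtained by stacking the blocks $\partial^\alpha g$, $0\le|\alpha|\le k$, vertically. Consider the $d'\times N'$ matrix
\[
G(\chi')=\rho'_{Z'}\big(0,\theta'(0,\chi')\big).
\]
Then $M'$ is \emph{finitely nondegenerate} at $0$ exactly when $D^kG(0)$ has rank $N'$ for some $k$. From now on $M$ and $M'$ are as in Theorem \ref{main}, and such a $k\ge1$ is fixed.

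An HSPM $\HH=(H,\tH)$ satisfies
\begin{equation}\label{mapping}
\rho'\big(H(Z),\tH(\theta(Z,\chi))\big)\equiv0.
\end{equation}
Composing $\HH$ with the involutions of source and target gives another HSPM,
\[
\HH^*=\big(\overline{\tH},\overline H\big).
\]
Let $f$ and $\tilde f$ consist of the first $n$ components of $H$ and $\tH$. The columns of $\theta_\chi(0)$ span $\ker\rho_\zeta(0)$, and $\chi'$ is a coordinate system on $\ker\rho'_{\zeta'}(0)$. Together with the conjugate statements, this shows that $\HH$ is Segre submersive exactly when both $n\times m$ matrices
\begin{equation}\label{matrices}
f_Z(0)\,\overline{\theta_\chi(0)}\qquad\text{and}\qquad\tilde f_\zeta(0)\,\theta_\chi(0)
\end{equation}
have rank $n$.

\section{Reformulation}\label{reform}

\subsection{Reformulation of Theorem \ref{main}}

For a real $m\times n$ matrix $A$, let $\Delta_A$ be the polynomial in the first order part of a jet defined by
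\[
\Delta_A(j^1_0H)=\det\big(f_Z(0)\,\overline{\theta_\chi(0)}\,A\big).
\]
Given two such matrices $A$ and $B$, let $\FF_{AB}$ be the set of HSPMs with $\Delta_A(j^1_0H)\ne0$ and $\overline{\Delta_B}(j^1_0\tH)\ne0$. For $\HH\in\FF_{AB}$ and $K\ge1$ put
\[
\lambda_K(\HH)=\Big(j^K_0H,\ j^K_0\tH,\ \frac1{\Delta_A(j^1_0H)},\ \frac1{\overline{\Delta_B}(j^1_0\tH)}\Big)\in\PP_K:=J^K\times J^K\times\C^2 .
\]
All polynomials mentioned below are independent of $\HH$.

\begin{definition}
Suppose that a holomorphic germ $u(x)$ at the origin, possibly vector- or matrix-valued, is assigned to each $\HH\in\FF_{AB}$. We call $u$ \emph{$K$-admissible} if there is one function
\[
\Theta(\lambda,x)=\sum_\alpha P_\alpha(\lambda)\,x^\alpha,
\]
holomorphic near $\PP_K\times\{0\}$ and with polynomial coefficients $P_\alpha$, such that $u=\Theta(\lambda_K(\HH),\cdot)$ for all $\HH\in\FF_{AB}$. We then say that $\Theta$ \emph{represents} $u$.
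\end{definition}

\begin{theorem}\label{technical}
There is an integer $K$, depending only on $M$ and $M'$, such that $H$ is $K$-admissible on $\FF_{AB}$ for all $A$ and $B$.
\end{theorem}

\begin{remark}
This contains the version with explicit denominators in \cite[Theorem 3.3]{A}. In normal coordinates $\theta(0,\chi)=(\chi,0)$. If the columns of $A$ and $B$ are standard basis vectors, our two determinants are then the minors of $f_z(0)$ and $\tilde f_\chi(0)$ which appear there. The formula for $\tH$ follows by applying the formula for $H$ to $\HH^*\in\FF_{BA}$ and conjugating.
\end{remark}

We prepare the proof with five short lemmas. The first three carry out step (I), and the last two replace steps (II) and (III).

Germs independent of $\HH$ are $K$-admissible, and so are constants that are polynomials in $\lambda_K(\HH)$. Admissibility clearly passes to sums, products, and derivatives. It also passes to compositions and implicit functions.

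\begin{lemma}\label{closure}
\textup{(a)} If $u$ and $v$ are $K$-admissible and $v(0)=0$ for every $\HH$, then $u\circ v$ is $K$-admissible.

\textup{(b)} If $E(x,y)$ is $K$-admissible, and $E(0)=0$ and $E_y(0)=I$ for every $\HH$, then the solution $y(x)$ of $E(x,y)=0$ with $y(0)=0$ is $K$-admissible.
\end{lemma}

\begin{proof}
(a) The constant term of a series representing $v$ vanishes at every $\lambda_K(\HH)$, so we may delete it. We can then substitute this series into one representing $u$. The result is holomorphic near $\PP_K\times\{0\}$, and each of its coefficients is a polynomial in finitely many coefficients of the two series.

(b) For the same reason we may represent $E$ by a series $\Theta$ with $\Theta(\lambda,0,0)=0$ and $\Theta_y(\lambda,0,0)=I$ for \emph{all} $\lambda$. Near any $(\lambda_0,0)$, the implicit function theorem gives a holomorphic solution $y(\lambda,x)$ of $\Theta=0$ with $y(\lambda,0)=0$. The equation $y=y-\Theta(\lambda,x,y)$ determines its Taylor coefficients in $x$ recursively, without division. They are therefore polynomials in $\lambda$, independent of $\lambda_0$.
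\end{proof}

For $\HH\in\FF_{AB}$ and a new variable $Y\in\C^{N'}$, define the column vector
\[
R(Z,\chi,Y)=D^k_\chi\Big[\rho'\big(Y,\tH(\theta(Z,\chi))\big)\Big].
\]

\begin{lemma}\label{left}
There is a constant matrix $U$, whose entries are polynomials in $j^k_0\tH$ and $1/\overline{\Delta_B}(j^1_0\tH)$, such that $UR_Y(0)=I$.
\end{lemma}

\begin{proof}
Put $h(\chi)=\tilde f(\theta(0,\chi))$. Equation \eqref{mapping} at $Z=0$ says that $\tH(\theta(0,\chi))=\theta'(0,h(\chi))$, so $R_Y(0)=D^k(G\circ h)(0)$. The Jacobian determinant of $h\circ B$ at $0$ is $\overline{\Delta_B}(j^1_0\tH)\neq0$. Hence $h$ has the right inverse $\sigma=B\circ(h\circ B)^{-1}$, and $j^k_0\sigma$ is a polynomial in $j^k_0\tH$ and $1/\overline{\Delta_B}(j^1_0\tH)$. The chain rule, applied to $G=(G\circ h)\circ\sigma$, gives
\[
D^kG(0)=C\,R_Y(0),
\]
where the matrix $C$ is a polynomial in $j^k_0\sigma$. Take $U=WC$, with $W$ a fixed left inverse of $D^kG(0)$.
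\end{proof}

Put $E=UR$. Differentiating \eqref{mapping} in $\chi$ and using Lemma \ref{left}, we get
\begin{equation}\label{reflection}
E\big(Z,\chi,H(Z)\big)\equiv0,\qquad E_Y(0)=I.
\end{equation}

\begin{lemma}\label{step}
Let $K\ge k$ and $s\ge0$. Let $t\mapsto(a(t),b(t))\in\M$ be a holomorphic germ, independent of $\HH$ and vanishing at $t=0$. If $(\partial^\beta\tH)\circ b$ is $K$-admissible for $|\beta|\le s+k$, then $(\partial^\beta H)\circ a$ is $K$-admissible for $|\beta|\le s$. The same holds with $(H,a)$ and $(\tH,b)$ interchanged.
\end{lemma}

\begin{proof}
Write $b(t)=\theta(a(t),\chi(t))$, and let $|\beta|\le s$. By the chain rule, $(\partial_Z^\beta E)(a(t),\chi(t),Y)$ is a polynomial in the entries of $U$, in germs independent of $\HH$, in the $(\partial^\delta\tH)(b(t))$ with $|\delta|\le s+k$, and in derivatives of $\rho'$ evaluated at $(Y,\tH(b(t)))$. By Lemma \ref{closure}(a) it is $K$-admissible as a germ in $(t,Y)$. The case $\beta=0$, together with \eqref{reflection} and Lemma \ref{closure}(b), shows that $H\circ a$ is $K$-admissible.

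For $0<|\beta|\le s$, applying $\partial^\beta_Z$ to the identity in \eqref{reflection} gives
\begin{equation}\label{implicit}
E_Y\,\partial^\beta H=\Pi_\beta\Big((\partial^\delta H)_{|\delta|<|\beta|},\ (\partial_Z^\mu\partial_Y^\nu E)_{|\mu|+|\nu|\le|\beta|}\Big),
\end{equation}
where $\Pi_\beta$ is a polynomial and the derivatives of $E$ are evaluated at $(Z,\chi,H(Z))$. Substitute $(Z,\chi)=(a(t),\chi(t))$. All these derivatives of $E$ become $K$-admissible. So does $E_Y^{-1}$, which is the composition of the fixed germ $X\mapsto(I+X)^{-1}$ with $E_Y-I$. Induction on $|\beta|$ proves the first assertion.

For the second, apply the first to the maps $\HH^*\in\FF_{BA}$ and the germ $(\overline b,\overline a)$, and conjugate. This is legitimate because $\lambda_K(\HH^*)$ is $\overline{\lambda_K(\HH)}$ with its entries permuted.
\end{proof}

A \emph{Segre chain} of length $\kappa$ is a sequence of holomorphic germs $(a_i(t),b_i(t))\in\M$, $0\le i\le\kappa$, all vanishing at $t=0$, such that $(a_0,b_0)\equiv0$ and, for each $i\geq1$, either $a_i=a_{i-1}$ or $b_i=b_{i-1}$. We call $a_\kappa$ its \emph{endpoint}.

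\begin{lemma}\label{chain}
There are an integer $\ell\ge1$, a linear automorphism $T$ of $\C^N$, and a Segre chain with parameter $t\in\C^N$ whose endpoint is
\[
a_\kappa(t)=T(t_1^\ell,\dots,t_N^\ell)+O(|t|^{\ell+1}).
\]
\end{lemma}

\begin{proof}
By a \emph{word} we mean a finite composition $\phi_\xi$ of flows $\exp(\pm\xi^eX)$, where $e\geq1$ is an integer and $X$ is one of the $L_j,\tL_j$. A word acts on holomorphic germs at the origin of $\C\times\M$ by $(\phi^*u)(\xi,x)=u(\xi,\phi_\xi(x))$. These operators form a group and commute with multiplication by $\xi$.

We claim that for each iterated bracket $X$ of the $L_j,\tL_j$ there are a word $\phi$ and an $e\ge1$ with $\phi^*=1+\xi^eX+O(\xi^{e+1})$. For the fields themselves, take their flows. If $S_i=1+\xi^{e_i}X_i+O(\xi^{e_i+1})$ for $i=1,2$, then
\begin{align*}
S_1S_2S_1^{-1}S_2^{-1}&=1+[S_1-1,\,S_2-1]\,S_1^{-1}S_2^{-1}\\
&=1+\xi^{e_1+e_2}[X_1,X_2]+O(\xi^{e_1+e_2+1}),
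\end{align*}
and the claim follows by induction.

The projection $\pi(Z,\zeta)=Z$ is a submersion on $\M$. By finite type, we can choose $X_1,\dots,X_N$ among the fields and their iterated brackets so that the vectors $d\pi(X_j(0))$ are the columns of an invertible matrix $T$. Take the corresponding words $\phi^1,\dots,\phi^N$. After replacing $\xi$ in each of them by a suitable power of $\xi$, we may assume that they have the same exponent $\ell$. In a chart on $\M$ we then have $\phi^j_\xi(x)=x+\xi^\ell X_j(x)+O(\xi^{\ell+1})$, so
\[
\phi^N_{t_N}\circ\dots\circ\phi^1_{t_1}(0)=\sum_{j=1}^Nt_j^\ell X_j(0)+O(|t|^{\ell+1}).
\]
Apply the flows on the left one at a time, starting from $0$. Each leaves $Z$ or $\zeta$ unchanged, so the successive points form a Segre chain. Its endpoint has the stated form.
\end{proof}

\begin{lemma}\label{cauchy}
Let $F(t)=(t_1^\ell,\dots,t_N^\ell)+O(|t|^{\ell+1})$ be a holomorphic germ independent of $\HH$, and let a holomorphic germ $h$ at $0\in\C^N$ be assigned to each $\HH\in\FF_{AB}$. If $h\circ F$ is $K$-admissible, then so is $h$.
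\end{lemma}

\begin{proof}
Let $\mathbb T_\eps=\{|t_1|=\dots=|t_N|=\eps\}$. For all small $\eps$ we have $|F_j(t)-t_j^\ell|\le\eps^\ell/2$ on $\mathbb T_\eps$. For a holomorphic germ $u$ and a multi-index $\gamma$, put
\[
I_\gamma(u)=\frac1{(2\pi i\ell)^N}\int_{\mathbb T_\eps}\frac{u}{F^\gamma}\,\frac{dF_1}{F_1}\wedge\dots\wedge\frac{dF_N}{F_N}.
\]
The integrand is a holomorphic $N$-form, hence closed. So the integral is the same for all small $\eps$ for which $u$ is holomorphic on the closed polydisc of radius $\eps$. The coefficients of $dF_j/F_j$ are $O(1/\eps)$ on $\mathbb T_\eps$, and therefore
\begin{equation}\label{estimate}
|I_\gamma(u)|\le C\,(2/\eps^\ell)^{|\gamma|}\max_{\mathbb T_\eps}|u|,
\end{equation}
where $C$ depends only on $F$.

On $\mathbb T_\eps$, the linear homotopy from $F$ to $(t_1^\ell,\dots,t_N^\ell)$ stays in the region where $\eps^\ell/2\le|Z_j|\le2\eps^\ell$ for all $j$. The latter map covers $\mathbb T_{\eps^\ell}$ exactly $\ell^N$ times. By Stokes' theorem and Cauchy's formula, $I_\gamma(h\circ F)$ is thus the coefficient of $Z^\gamma$ in $h$.

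Now let $\Theta$ represent $h\circ F$, and consider
\[
\widehat\Theta(\lambda,Z)=\sum_\gamma I_\gamma\big(\Theta(\lambda,\cdot)\big)\,Z^\gamma .
\]
We have just seen that $\widehat\Theta(\lambda_K(\HH),\cdot)=h$. Letting $\eps\to0$ in \eqref{estimate} shows that $I_\gamma(u)=0$ if $u=O(|t|^{\ell|\gamma|+1})$. So $I_\gamma(u)$ is a fixed linear combination of finitely many Taylor coefficients of $u$, and the coefficients of $\widehat\Theta$ are polynomials in $\lambda$. Finally, given $\lambda_0$, use \eqref{estimate} with one small $\eps$ for all $\lambda$ near $\lambda_0$. It shows that $\widehat\Theta$ converges uniformly for these $\lambda$ and $\max_j|Z_j|\le\eps^\ell/4$. Hence $\widehat\Theta$ represents $h$.
\end{proof}

\subsection{Proof of Theorem \ref{technical}}

Take the chain of Lemma \ref{chain} and put $K=\kappa k$. We claim that for $0\le i\le\kappa$ the germs
\[
(\partial^\beta H)\circ a_i\quad\text{and}\quad(\partial^\beta\tH)\circ b_i,\qquad|\beta|\le K-ik,
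\]
are $K$-admissible. For $i=0$ they are constants, equal to $0$ or to entries of $\lambda_K(\HH)$. In passing from $i-1$ to $i$, one of $a_i,b_i$ is unchanged, and Lemma \ref{step} gives the claim for the other.

In particular $H\circ a_\kappa=(H\circ T)\circ F$ is $K$-admissible, where $F=T^{-1}\circ a_\kappa$. By Lemma \ref{cauchy} so is $H\circ T$, and hence so is $H$. \qed

\begin{remark}\label{order}
If one does quote the minimality criterion, one can take $K=(d+1)k$ in Theorem \ref{technical}, the order obtained in \cite{BER99b}. We do not use this below. The criterion says that the iterated Segre mapping $v^{d+1}$, which is the endpoint of a chain of length $d+1$, has generic rank $N$ \cite[Theorem 3.1.9]{BER99b}. By the induction above, $H\circ v^{d+1}$ is $(d+1)k$-admissible. The map $h\mapsto h\circ v^{d+1}$ is injective on formal power series, so by duality each Taylor coefficient of $h$ is a fixed finite linear combination of those of $h\circ v^{d+1}$. Hence $j_0^{\kappa k}H$, and by symmetry $j_0^{\kappa k}\tH$, are polynomials in $\lambda_{(d+1)k}(\HH)$. It suffices to substitute these polynomials into the series representing $H$.
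\end{remark}

\section{Proof of the Main Result}\label{proofmain}

Two points of Theorem \ref{main} remain: one index $l$ must serve for both formulas in \eqref{both}, and the denominators must have real coefficients in the given coordinates. For the first we arrange that $A=B$.

\begin{observation}\label{cover}
Every Segre submersive HSPM lies in $\FF_{AA}$ for some $A$ with entries in $\{0,1,2\}$. Indeed, let $C_1,C_2$ be the matrices \eqref{matrices}. The polynomial $A\mapsto\det(C_1A)\det(C_2A)$ is nonzero and has degree at most $2$ in each entry of $A$, so it cannot vanish on all such matrices.
\end{observation}

Let $K_0$ be the integer given by Theorem \ref{technical}, and from now on put $K=K_0+k$. Fix $A$, and write $q=\Delta_A$ and $\Lambda_\HH=j^K_0H$. Call a set $\GG\subseteq\FF_{AA}$ \emph{symmetric} if $\GG^*=\GG$. The set $\FF_{AA}$ itself is symmetric. The next lemma is needed only when $q$ does not already have real coefficients, so it can be skipped in normal coordinates.

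\begin{lemma}\label{real}
$\FF_{AA}$ is a finite union of symmetric sets $\GG$, for each of which there are polynomials $P$ and $Q$ on $J^K$ such that $Q$ has real coefficients and
\begin{equation}\label{PQ}
Q(\Lambda_\HH)\ne0,\qquad\frac1{q(\Lambda_\HH)}=\frac{P(\Lambda_\HH)}{Q(\Lambda_\HH)}\qquad\text{for all }\HH\in\GG.
\end{equation}
\end{lemma}

\begin{proof}
At the origin, where $E_Y=I$, the identities \eqref{implicit} express $j^{K_0}_0H$ as a polynomial in $j^K_0\tH$ and $1/\overline q(j^1_0\tH)$. By Theorem \ref{technical}, $j^K_0H$ is a polynomial in $\lambda_{K_0}(\HH)$. Hence $j^K_0H=\Psi(j^K_0\tH)$ on $\FF_{AA}$, for a rational map $\Psi$ which is regular at all these jets. Applied to $\HH^*$, this reads $\Lambda_{\HH^*}=\Psi(\overline{\Lambda_\HH})$.

For $\GG\subseteq\FF_{AA}$, let $\dim\GG$ be the dimension of the Zariski closure of $\{\Lambda_\HH:\HH\in\GG\}$, with $\dim\emptyset=-1$. Neither conjugation nor a rational map raises dimension, so $\dim\GG^*\le\dim\GG$.

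We decompose every symmetric $\GG$ as required, by induction on $\dim\GG$. The empty set is trivial. Otherwise let $V=\{g_1=\dots=g_s=0\}$ be the Zariski closure above, and put $V_0=V\cap\{q=0\}$. Since $q$ is nonzero on a Zariski dense subset of $V$, we have $\dim V_0<\dim V$. Let
\[
\mathcal B=\{\HH\in\GG:\overline{\Lambda_\HH}\in V_0\}.
\]
The induction hypothesis applies to $\mathcal B\cup\mathcal B^*$.

Put $q_c=q+cg_1+\dots+c^sg_s$, so that $q_c=q$ on $V$. If $\HH\in\GG$ lies outside $\mathcal B\cup\mathcal B^*$, then
\[
c\longmapsto q_c\big(\overline{\Lambda_\HH}\big)\,q_c\big(\overline{\Lambda_{\HH^*}}\big)
\]
is a nonzero polynomial of degree at most $2s$. It is therefore nonzero at some $c\in\{0,1,\dots,2s\}$. For each of these $c$, the set of $\HH\in\GG$ for which this product is nonzero is symmetric, and it satisfies \eqref{PQ} with $P=\overline{q_c}$ and $Q=q_c\,\overline{q_c}$.
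\end{proof}

\subsection{Proof of Theorem \ref{main}}

If there is no Segre submersive HSPM, take $r=1$ and $\Phi_1$ constant. Otherwise, Observation \ref{cover} and Lemma \ref{real} cover these maps by finitely many symmetric sets $\GG_1,\dots,\GG_r$. Fix $l$, let $A,q,P,Q$ be the data belonging to $\GG_l$, and let $\Theta$ represent $H$ on $\FF_{AA}$. As $K\ge K_0$, we may regard $\Theta$ as a function of $(\lambda,Z)$ with $\lambda\in\PP_K$. Define
\[
\Phi_l(Z,\Lambda,\Gamma)=\Theta\Big(\Lambda,\ \Gamma,\ \frac{P(\Lambda)}{Q(\Lambda)},\ \frac{\overline P(\Gamma)}{Q(\Gamma)},\ Z\Big).
\]
This has the form \eqref{form} with $Q^l_1=Q^l_2=Q$, and it is holomorphic near $(0,\Lambda_0,\Gamma_0)$ whenever $Q(\Lambda_0)Q(\Gamma_0)\ne0$.

Let $\HH\in\GG_l$, and put $\Lambda=j^K_0H$ and $\Gamma=j^K_0\tH$. Then $\HH^*\in\GG_l$ and $\Lambda_{\HH^*}=\overline\Gamma$. By \eqref{PQ} for $\HH$, and by the conjugate of \eqref{PQ} for $\HH^*$, we have $Q(\Lambda)Q(\Gamma)\neq0$ and
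\[
\frac{P(\Lambda)}{Q(\Lambda)}=\frac1{q(\Lambda)},\qquad\frac{\overline P(\Gamma)}{Q(\Gamma)}=\frac1{\overline q(\Gamma)}.
\]
Hence $\Phi_l(Z,\Lambda,\Gamma)=\Theta(\lambda_K(\HH),Z)=H(Z)$, which is the first formula in \eqref{both}. The same formula for $\HH^*\in\GG_l$ reads $\overline{\tH}(Z)=\Phi_l(Z,\overline\Gamma,\overline\Lambda)$, and its conjugate is the second. \qed

\section{An Example: The Lewy Hypersurface}\label{examples}

\begin{example}
Let $M=\{\operatorname{Im}w=|z|^2\}\subseteq\C^2$, so that $\M=\{w-\tau=2iz\chi\}$. The second Segre mapping $(t_1,t_2)\mapsto(t_1,2it_1t_2)$ has generic rank $2$, but it collapses the line $t_1=0$. In the coordinates $(z,w;\chi,\tau)$, consider instead the chain
\begin{align*}
0&\to(0,0;\,t_2,0)\to(t_2,2it_2^2;\,t_2,0)\\
&\to(t_2,2it_2^2;\,0,2it_2^2)\to(t_1^2,2it_2^2;\,0,2it_2^2).
\end{align*}
It is the commutator of the flows of $\tL_1$ and $L_1$ at time $t_2$, followed by the flow of $L_1$ at time $t_1^2$, with the last two moves merged. Its endpoint is $(t_1^2,2it_2^2)$. Here Lemma \ref{cauchy} simply reads off the Taylor coefficients of $H$ from those of $H(t_1^2,2it_2^2)$.
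\end{example}

\end{document}
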